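\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
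\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{On complete integrability of the non-commutative leapfrog map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-commutative leapfrog map; Liouville integrability; spectral curves; free skew field.}

\begin{abstract}
We prove that the non-commutative leapfrog map on twisted $N$-gons is completely integrable, and we find all its rational invariants. Over $d\times d$ complex matrices, the spectral invariants give $Nd^2+2d$ independent commuting integrals, which is the maximal number. The map is a translation on the Jacobian of the spectral curve, and a very general orbit is dense there. Over the free skew field, the invariants modulo commutators are spanned by $1$ and the Taylor coefficients of the trace of the logarithm of the Lax matrix at the points of $\mathbb{P}^1\times\mathbb{P}^1$. They form the unique maximal involutive family containing the invariants of Wang and Li, whose question on maximality is thereby answered. Liouville integrability is proved for all Grassmann pentagram maps as well.
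\end{abstract}

\maketitle

\section{Introduction}

Schwartz's pentagram map \cite{Sch} replaces a polygon in the projective plane by the polygon cut out by its shortest diagonals. Among the many results on its integrability, the following are closest to this paper.

(i) Ovsienko, Schwartz and Tabachnikov \cite{OST} found an invariant Poisson bracket on twisted polygons and a complete set of commuting integrals. The dynamics was linearized on Jacobians by Soloviev \cite{Sol}; see also Weinreich \cite{Wei}.

(ii) Gekhtman, Shapiro, Tabachnikov and Vainshtein \cite{GSTV} placed the map in a family $T_k$, $k\ge2$, of completely integrable maps defined by networks on a torus. Such systems also arise from the dimer model of Goncharov and Kenyon \cite{GKe}. Izosimov \cite{Izo} described these maps as refactorizations of difference operators.

(iii) Felipe and Mar\'i Beffa \cite{FM} gave a Lax representation for a pentagram map on Grassmannians. Ovenhouse \cite{Ove} lifted this map to the free skew field and constructed an invariant bracket and commuting invariants. An $r$-matrix proof of the commutativity is in \cite{AOS}.

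(iv) Goncharov and Kontsevich \cite[Sec.~9]{GKo} constructed commuting non-commutative Hamiltonians for minimal bipartite graphs on a torus.

The first member $T_2$ of the family in (ii) is the leapfrog map. It takes a pair $(S^-,S)$ of polygons on the projective line to $(S,S^+)$, where $S_i^+$ is the image of $S_i^-$ under the projective involution that fixes $S_i$ and exchanges $S_{i-1}$ with $S_{i+1}$. Retakh \cite{Ret} defined it over a non-commutative ring, and its complete integrability was posed as a problem in \cite{BMMT}. Wang and Li \cite{WL} brought it to the form
\[
X_i^+=(X_{i-1}+Y_{i-1})^{-1}X_{i-1}(X_i+Y_i),\qquad Y_i^+=(X_i+Y_i)^{-1}Y_i(X_{i+1}+Y_{i+1}),
\]
and obtained a Lax pair, an invariant bracket and an involutive family of invariants. They left open whether this family is maximal, which is the missing step to complete integrability. In the related setting of (iii), the traces of the invariants are described in \cite{Ove} as a Liouville integrable system, but we know of no earlier count of the independent ones for matrices of size greater than one.

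Maximality has two meanings here. One may ask for enough independent functions in each matrix representation. One may also ask for a maximal commuting subspace of the cyclic space $\mr^\natural=\mr/[\mr,\mr]$ of the free skew field $\mr$. We settle both questions for every period $N$.

In section \ref{sec2}, we encode the map by a Lax matrix $K(x,y)$ of degree one in each of two spectral parameters. The invariants of \cite{WL} are, up to constant factors, the Taylor coefficients of $\Tr\log K$ at the origin.

In section \ref{sec3}, we prove Liouville integrability over $d\times d$ matrices for all $N$ and $d$ (Theorem \ref{liouville}). The phase space has dimension $2Nd^2+1$ and the bracket has rank $2g$, where
\[
g=Nd^2-2d+1.
\]
The invariants of \cite{WL} contain exactly $Nd^2+2d=(2Nd^2+1)-g$ independent functions.

In section \ref{sec4}, we identify a general level set with an open subset of the Jacobian of a curve of genus $g$, on which the map is a translation (Theorem \ref{jacobian}). On a very general level set the orbits are Zariski dense (Theorem \ref{dense}). Consequently every rational first integral is a rational function of the spectral invariants.

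Section \ref{sec5} contains the non-commutative answer (Theorem \ref{main}). A class in $\mr^\natural$ is invariant if and only if it commutes with the invariants of \cite{WL}. This happens exactly when it is a linear combination of $1$ and of Taylor coefficients of
\[
\Tr\log\bigl(K(p)^{-1}K\bigr)\quad\text{at points } p\in\mathbb{P}^1\times\mathbb{P}^1 .
\]
The Laurent polynomial invariants come from the four points $p\in\{0,\infty\}^2$. Thus the family of \cite{WL} is functionally maximal in every matrix size, but its span is not maximal in the cyclic space, and it has a unique maximal extension.

The proofs carry a parameter $r=k-1$, so they also cover the non-commutative maps $T_k$ of (iii). Liouville integrability is proved for all $N$ and $r$. Sections \ref{sec4} and \ref{sec5} assume $\gcd(N,r)=1$, which is no restriction for the leapfrog map. We work over $\C$ and do not discuss real invariant tori.

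\section{non-commutative leapfrog map}\label{sec2}

\subsection{Explicit formulas and the Lax matrix}
Fix integers $N,r\ge1$ and put $e=\gcd(N,r)$. Let $\A$ be the complex group algebra of the free group on $X_1,\dots,X_N,Y_1,\dots,Y_N,Z$, and let $\mr\supset\A$ be the free skew field on these letters. We write $\A^\natural=\A/[\A,\A]$ and $\mr^\natural=\mr/[\mr,\mr]$, and $\Tr$ denotes the trace of a matrix with values in these spaces. For all $i\in\mathbb{Z}$ put
\[
X_{i+N}=ZX_iZ^{-1},\qquad Y_{i+N}=ZY_iZ^{-1},\qquad \sigma_i=X_i+Y_i .
\]

\begin{definition}
The map $T$ is given by
\begin{equation}\label{map}
X_i^+=\sigma_{i-1}^{-1}X_{i-1}\sigma_{i+r-1},\qquad Y_i^+=\sigma_i^{-1}Y_i\sigma_{i+r},\qquad Z^+=Z.
\end{equation}
For $r=1$ it is the \emph{non-commutative leapfrog map} of \cite[Secs.~3.2 and 5.2]{WL}.
\end{definition}

Since $\sigma_{i+r}=X_{i+1}^++Y_i^+$, the map has a rational inverse and defines an automorphism of $\mr$. Consider the $N\times N$ matrices
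\[
\bX=\diag(X_i),\qquad \bY=\diag(Y_i),\qquad \Lambda=E_{12}+\dots+E_{N-1,N}+ZE_{N1}.
\]
We have $\Lambda\diag(a_i)\Lambda^{-1}=\diag(a_{i+1})$ whenever $a_{i+N}=Za_iZ^{-1}$. The Lax matrix is
\begin{equation}\label{lax}
K(x,y)=1-x\bX\Lambda^r-y\Lambda-xy\bY\Lambda^{r+1}=A(x)+yB(x),
\end{equation}
where $x,y$ are central parameters.

\begin{proposition}\label{laxprop}
The matrix $A^+$ is conjugate to $A$, and
\begin{equation}\label{refac}
B\Lambda^{-r}A^+=A\Lambda^{-r}B^+,\qquad K\Lambda^{-r}A^+=A\Lambda^{-r}K^+ .
\end{equation}
\end{proposition}

\begin{proof}
The first formula in \eqref{map} says that $A^+=W^{-1}AW$ with $W=\diag(\sigma_i)\Lambda$. Comparing powers of $x$, the first identity in \eqref{refac} is equivalent to
\[
X_{i+1}^++Y_i^+=\sigma_{i+r},\qquad Y_iX_{i+1}^+=X_iY_i^+ .
\]
These follow from \eqref{map} and $Y_i\sigma_i^{-1}X_i=X_i\sigma_i^{-1}Y_i$. The second identity follows from the first.
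\end{proof}

At $x=y=1$, the equation $VK=0$ reads $V_{i+r}=V_{i+r-1}+V_iX_i+V_{i-1}Y_{i-1}$. By \eqref{refac}, the sequence $V_i^+=V_{i+r}-V_iX_i$ solves $V^+K^+=0$. For $r\ge2$ this is the passage from a corrugated polygon to the intersections of its consecutive diagonals. So $T$ is then the Grassmann pentagram map $T_{r+1}$ of \cite{Ove}, up to a shift of indices.

\subsection{Matrix representations}
Let $d\ge1$ and $n=Nd$. Substituting $d\times d$ matrices for the generators, we get a birational map $T$ of
\[
\M_d=\mathrm{GL}_d^{2N+1}\git\mathrm{GL}_d,\qquad \dim\M_d=2Nd^2+1 .
\]
This variety is irreducible, and near an irreducible tuple it is a smooth orbit space. For $f\in\mr$ and all large $d$, the trace of $f$ is a rational function $\tr_df$ on $\M_d$. These functions determine the class of $f$ in $\mr^\natural$, and in $\A^\natural$ if $f\in\A$; see Proposition \ref{trace}.

It is useful to undo the normalization in \eqref{lax}. Cut an $n\times n$ matrix into $d\times d$ blocks indexed by $\mathbb{Z}/N$. We say that it has \emph{degree} $k$ if its $(i,j)$ block vanishes unless $j-i\equiv k$. Let $\K_d$ be the vector space of all
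\[
K=A+yB,\qquad A=K_{00}+xK_{10},\quad B=K_{01}+xK_{11},\qquad K_{ab}\ \text{of degree } ra+b,
\]
and let $\K_d^\circ$ be the open subset where all four $K_{ab}$ are invertible. A \emph{gauge transformation} is $K\mapsto\gamma_1K\gamma_2^{-1}$ with $\gamma_1,\gamma_2$ invertible of degree $0$.

Every $K\in\K_d^\circ$ is gauge equivalent to a matrix \eqref{lax}. Indeed, first pass to $K_{00}^{-1}K$. If the blocks of $K_{01}$ are then $-c_1,\dots,-c_N$, conjugate by $\diag(1,c_1,\dots,c_1\cdots c_{N-1})$. This \emph{normal form} depends regularly on $K$, and the remaining gauge freedom is simultaneous conjugation. So functions on $\M_d$ are gauge invariant functions on $\K_d^\circ$.

Let $Q=\mathbb{P}^1\times\mathbb{P}^1$, and call the four points of $\{0,\infty\}^2$ its \emph{corners}. The group $G$ of $N$-th roots of unity acts on $Q$ by $\zeta(x,y)=(\zeta^rx,\zeta y)$, and
\begin{equation}\label{equiv}
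K(\zeta^rx,\zeta y)=D_\zeta^{-1}K(x,y)D_\zeta,\qquad D_\zeta=\diag(\zeta^i1_d).
\end{equation}
Hence $P=\det K$ lies in
\[
\cP_d=H^0(Q,\cO(n,n))^G=\operatorname{span}\{x^ay^b:\ 0\le a,b\le n,\ N\mid ra+b\}.
\]
For each $a$ there are $d$ admissible values of $b$, or $d+1$ if $N\mid ra$. Therefore $\dim\cP_d=\rho+1$, where we put
\begin{equation}\label{numbers}
\rho=Nd^2+(1+e)d,\qquad g=Nd^2-(1+e)d+1,\qquad\text{so that}\quad \rho+g=\dim\M_d .
\end{equation}

\subsection{Spectral invariants}
Define $t_{a,b}\in\A^\natural$ by
\[
\sum_{(a,b)\ne(0,0)}t_{a,b}x^ay^b=-\Tr\log K(x,y),
\]
with $K$ as in \eqref{lax}. Then $\sum\tr_d(t_{a,b})x^ay^b=-\log P$. So the functions $\tr_dt_{a,b}$ generate the same algebra as the $\rho$ non-constant coefficients of $P$, normalized by $P(0,0)=1$. By Proposition \ref{laxprop}, they are $T$-invariant.

For $r=1$, the invariants of \cite{WL} are the coefficients of the traces of powers of the boundary measurement matrix of a network. This matrix is conjugate to
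\[
M(\lambda)=M_1\cdots M_NZ,\qquad M_i=\begin{pmatrix}0&\lambda Y_i\\1&\lambda+X_{i+1}\end{pmatrix}.
\]
The factor $Z$ is the weight of the last two edges of the network. It is not displayed in the product formula of \cite{WL}, but it is needed for invariance.

\begin{proposition}\label{same}
If $r=1$, then $\Tr M(\lambda)^m=m\sum_{a+b=Nm}t_{a,b}\lambda^b$ for all $m\ge1$, and the other $t_{a,b}$ vanish.
\end{proposition}

\begin{proof}
After reordering rows and columns, the matrix
\[
\mathbb{M}=\begin{pmatrix}0&\lambda\bY\Lambda\\ \Lambda&\Lambda(\lambda+\bX)\end{pmatrix}
\]
is block cyclic with blocks $M_1,\dots,M_{N-1},M_NZ$. So $\det(1-x\mathbb{M})=\det(1-x^NM(\lambda))$ in any representation. The Schur complement of the upper left block of $1-x\mathbb{M}$ is $\Lambda K(x,\lambda x)\Lambda^{-1}$. Thus $P(x,\lambda x)=\det(1-x^NM(\lambda))$. Take logarithms and use Proposition \ref{trace}.
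\end{proof}

\section{Liouville integrability}\label{sec3}

\subsection{Poisson structure}
For a gauge invariant function $f$, define matrices $\nabla_{ab}f$ of degree $-(ra+b)$ by $df=\sum\tr(\nabla_{ab}f\,dK_{ab})$, and put
\[
J_{ab}=K_{ab}\nabla_{ab}f,\qquad I_{ab}=\nabla_{ab}f\,K_{ab}.
\]
Gauge invariance gives $\sum J_{ab}=\sum I_{ab}=0$. A tilde will mark the same objects for a second function $\tilde f$. Put
\begin{equation}\label{bracket}
\begin{gathered}
\beta_b(f,\tilde f)=\tr(J_{1b}\tilde J_{0b}-I_{1b}\tilde I_{0b}),\qquad \beta=\beta_0-\beta_1,\\
\{f,\tilde f\}=\tfrac12\bigl(\beta(f,\tilde f)-\beta(\tilde f,f)\bigr).
\end{gathered}
\end{equation}

This is the bracket induced on $\M_d$ by the double bracket of \cite{Ove,WL}. To see this, contract the edges of the network that join vertices of equal colour. The result is a square lattice on a torus, whose white and black vertices are the block rows and block columns of $K$. List the edges at a vertex in the cyclic order $10,00,01,11$, and call them $1,2,3,4$. The local double brackets give $\frac12\sum_{s<t}\tr(J_s\tilde J_t-J_t\tilde J_s)$ at the white vertices, and the opposite expression in the $I_s$ at the black ones. As $\sum J_s=\sum I_s=0$, the total is \eqref{bracket}. It is Goldman's bracket \cite{Gol} in the form of Fock and Rosly \cite{FR}, so it satisfies the Jacobi identity. The same formula with cyclic derivatives in place of gradients defines the Lie bracket $\langle-,-\rangle$ on $\mr^\natural$ of \cite{Ove,WL}, and
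\begin{equation}\label{tracebr}
\tr_d\langle f,\tilde f\rangle=\{\tr_df,\tr_d\tilde f\}.
\end{equation}

Invariance and involutivity are known \cite{Ove,AOS,WL}. We include a short proof in our notation, based on Izosimov's refactorization argument \cite{Izo}. For matrix Laurent series $U=\sum U_kx^k$ and $U'$ with finite principal parts, put
\[
\tau(U)=\tr U_0,\qquad (U,U')=\sum_{k\ge1}\tr(U_{-k}U'_k).
\]
Let $L=\sum_{k\ge0}L_kx^k$ with $L_k$ of degree $rk+1$. We consider rational functions $\phi(L)$ of finitely many $L_k$ that are invariant under conjugation by matrices of degree $0$. A \emph{gradient} of $\phi$ is any Laurent series $\Phi$ such that $d\phi=\tau(\Phi\,dL)$ and $\Phi_k$ has degree $rk-1$.

\begin{lemma}\label{green}
If $U,V$ are Laurent series with $U_{-a}=\nabla_{a0}f$ and $V_{-a}=\nabla_{a1}f$ for $a=0,1$, and similarly for $\tilde f$, then
\begin{equation}\label{g1}
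\beta(f,\tilde f)=(UA,\tilde UA)-(AU,A\tilde U)-(VB,\tilde VB)+(BV,B\tilde V).
\end{equation}
If $f=\phi(L)$ and $\tilde f=\tilde\phi(L)$, where either $L=A^{-1}B$ or $L=BA^{-1}$, then in both cases
\begin{equation}\label{g2}
\beta(f,\tilde f)=(L\Phi,L\tilde\Phi)-(\Phi L,\tilde\Phi L).
\end{equation}
\end{lemma}

\begin{proof}
Put $w_k=\tr(K_{10}U_{-k}K_{00}\tilde U_{k-1}-K_{00}U_{-k}K_{10}\tilde U_{k-1})$. On expanding, the $k$-th term of $(UA,\tilde UA)-(AU,A\tilde U)$ equals $w_k-w_{k+1}$. So this difference is $w_1=\beta_0(f,\tilde f)$. The same computation for $B$ gives \eqref{g1}.

If $L=A^{-1}B$, take $U=-L\Phi A^{-1}$ and $V=\Phi A^{-1}$. Then $UA=-L\Phi$, $VB=\Phi L$ and $AU=-BV$. If $L=BA^{-1}$, take $U=-A^{-1}\Phi L$ and $V=A^{-1}\Phi$. Then $AU=-\Phi L$, $BV=L\Phi$ and $UA=-VB$. In both cases \eqref{g1} becomes \eqref{g2}.
\end{proof}

\begin{proposition}\label{invol}
The map $T$ preserves the bracket, and the functions $\tr_dt_{a,b}$ commute.
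\end{proposition}

\begin{proof}
If $K_{00}=1$ and $L=BA^{-1}$, then $L_0=K_{01}$, $L_1=K_{11}-K_{01}K_{10}$ and $L_2=-L_1K_{10}$. So $K$ is a rational function of $L_0,L_1,L_2$, and every rational function on $\M_d$ has the form $\phi(BA^{-1})$. By \eqref{refac},
\[
B^+(A^+)^{-1}=\Lambda^r(A^{-1}B)\Lambda^{-r}.
\]
Up to conjugation in degree $0$, the operation $L\mapsto\Lambda^rL\Lambda^{-r}$ is a cyclic relabelling of the blocks, which respects the right side of \eqref{g2}. Since \eqref{g2} holds for both factorizations, $T$ is Poisson.

Now let $L=A^{-1}B$ and $N\mid ra+b$. For $b\ge1$, the function $\tr_dt_{a,b}$ is a multiple of $\tau(x^{-a}L^b)$. The gradient $bx^{-a}L^{b-1}$ of the latter commutes with $L$, so these functions commute by \eqref{g2}. For $f=\tr_dt_{a,0}$ we can take $U=-x^{-a}A^{-1}$ and $V=0$. Then $UA=AU$ is scalar, while every coefficient of $\tilde UA-A\tilde U$ is traceless. So $f$ commutes with every $\tilde f$ by \eqref{g1}.
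\end{proof}

The next bound also follows from the description of symplectic leaves in \cite{FR}.

\begin{proposition}\label{rank}
At a general point of $\M_d$, the bracket has rank at least $2g$.
\end{proposition}

\begin{proof}
Use the cyclic labels $s=1,2,3,4$, and put
\[
(\xi_s)=(-J_2,J_1,-J_4,J_3),\qquad (\xi'_s)=(-I_2,I_1,-I_4,I_3).
\]
Then $2\{f,\tilde f\}=\sum_s\tr\bigl(\nabla_s\tilde f\,(\xi_sK_s-K_s\xi_s')\bigr)$. Moreover $\xi_{s+1}-\xi_s=J_s+J_{s+1}$, and likewise for $\xi'$ and $I$.

Suppose that $df$ lies in the kernel of the bracket at a general point. Then $\xi_sK_s-K_s\xi_s'=\xi K_s-K_s\xi'$ for some $\xi,\xi'$ of degree $0$. Put
\[
\eta_s=\xi_s-\xi+J_s=\xi_{s+1}-\xi-J_{s+1},
\]
and define $\eta_s'$ in the same way from $\xi'$ and $I$. Since $J_sK_s=K_sI_s$, we get $\eta_sK_s=K_s\eta_s'$ and $\eta_sK_{s+1}=K_{s+1}\eta_s'$. So $\eta_s$ commutes with $K_{s+1}K_s^{-1}$. These four matrices have degrees $-r,1,r,-1$.

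The matrices of degree $0$ that commute with a general matrix of degree $k$ form a space of dimension $\gcd(N,k)d$. Hence $(\eta_s)$ lies in a space of dimension $2(1+e)d$. It determines $df$ through $2J_s=\eta_s-\eta_{s-1}$, and $(1,1,1,1)$ gives zero. The kernel therefore has dimension at most $2(1+e)d-1=\dim\M_d-2g$.
\end{proof}

\subsection{Independence of the invariants}
We regard $K\in\K_d^\circ$ as a map $\cO(-1,-1)^n\to\cO^n$ of sheaves on $Q$, and call it \emph{regular} if it has corank at most one at every point. The non-regular matrices form a closed subset of $\K_d^\circ$.

\begin{lemma}\label{codim}
A general $K\in\K_d^\circ$ is regular. If $e=1$, the non-regular ones have codimension at least two.
\end{lemma}

\begin{proof}
Fix $p\in Q$ with $y(p)\ne0,\infty$. We claim that $\operatorname{corank}K(p)\ge2$ is a condition of codimension at least four. One of the pairs $(K_{00},K_{01})$, $(K_{10},K_{11})$ enters $K(p)$ with non-zero coefficients, and the degrees within each pair differ by one.

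Consider an injective map $\theta:\C^2\to\C^n$ with blocks $\theta_j:\C^2\to\C^d$. Let $k_j$ be the rank of $\theta_j$, and $l_j$ the rank of $(\theta_j,\theta_{j+1}):\C^2\to\C^{2d}$. For each $j$, one block row of $K(p)\theta$ contains $\alpha\theta_j+\alpha'\theta_{j+1}$, where $\alpha,\alpha'$ are free blocks that occur in no other row. So $K(p)\theta=0$ imposes at least $d\sum l_j$ linear conditions on $K$.

Let $c$ be the number of maximal cyclic intervals of indices on which $\ker\theta_j$ is one and the same line. The maps $\theta$ with given $(k_j)$ and $(l_j)$ form a family of dimension at most $d\sum k_j+c$. No such interval is the whole circle, because $\theta$ is injective, so each has two ends. The number $2l_j-k_j-k_{j+1}$ is at least the number of ends that lie between $j$ and $j+1$. Summing over $j$ gives $\sum l_j\ge\sum k_j+c$. Hence the pairs $(K,\theta)$ with $K(p)\theta=0$ form a set of dimension at most $\dim\K_d$. Its fibre over a matrix of corank at least two has dimension at least four, which proves the claim.

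Letting $p$ vary, we get a subset of codimension at least two. If $e=1$, then $r$ also generates $\mathbb{Z}/N$, and the same argument covers the points with $x(p)\ne0,\infty$. At the corners $K$ is invertible. For arbitrary $e$, the general matrices $K_{00}^{-1}K_{10}$ and $K_{01}^{-1}K_{11}$ of degree $r$ have simple spectrum, so a general $K$ has corank at most one on the lines $y=0$ and $y=\infty$.
\end{proof}

\begin{lemma}\label{subm}
The map $\det:\K_d\to\cP_d$ is a submersion at every regular $K$.
\end{lemma}

\begin{proof}
Let $P=\det K$, let $\Sigma\subset Q$ be the divisor of $P$, and define $\cF$ by
\begin{equation}\label{res}
0\longrightarrow\cO(-1,-1)^n\xrightarrow{\ K\ }\cO^n\longrightarrow\cF\longrightarrow0 .
\end{equation}
Then $H^1(\cF)=0$. For a matrix $E$ of local sections of $\cO(1,1)$, the restriction of $\tr(\adj(K)E)$ to $\Sigma$ depends only on the images of the columns of $E$ in $\cF(1,1)$. We obtain a sequence
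\[
\cF^n\xrightarrow{\ \cdot K\ }\cF(1,1)^n\longrightarrow\cO_\Sigma(n,n)\longrightarrow0 .
\]
It is exact. Indeed, $K=\diag(P,1,\dots,1)$ in suitable local frames, and there the two maps are $(f_j)\mapsto(0,f_2,\dots,f_n)$ and $(f_j)\mapsto f_1$. The kernel of the second map is a quotient of $\cF^n$, which is supported on a curve, so this kernel has no $H^1$. Thus the second map is onto on global sections.

Since $H^1(\cO)=0$, each global section of $\cF(1,1)^n$ comes from a matrix $E$ of polynomials of bidegree $(1,1)$. Also $E=K$ gives $\tr(\adj(K)E)=nP$. So $E\mapsto\tr(\adj(K)E)$ maps these matrices onto $H^0(\cO(n,n))$. By \eqref{equiv}, this map commutes with $G$ if we let $\zeta$ act by $E\mapsto D_\zeta E(\zeta^rx,\zeta y)D_\zeta^{-1}$. Passing to invariants gives a surjection $\K_d\to\cP_d$, which is the differential of $\det$ at $K$.
\end{proof}

\begin{theorem}\label{liouville}
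For all $N,r,d\ge1$, the map $T$ is completely integrable on $\M_d$. More precisely, with $\rho$ and $g$ as in \eqref{numbers}, the invariant bracket \eqref{bracket} has generic rank $2g$, and the $\rho=\dim\M_d-g$ non-constant coefficients of $P$ are independent first integrals in involution.
\end{theorem}

\begin{proof}
The coefficients are independent by Lemmas \ref{codim} and \ref{subm}, and they are commuting integrals by Propositions \ref{laxprop} and \ref{invol}. Their differentials span an isotropic subspace of dimension $\dim\M_d-g$, so the rank is at most $2g$. Proposition \ref{rank} gives equality.
\end{proof}

\section{Spectral curves and algebro-geometric integrability}\label{sec4}

In this section and the next we assume $e=1$. Then $G$ acts freely away from the corners, and $g=Nd^2-2d+1$.

\subsection{Linearization}
The space $\cP_d$ contains $1,x^n,y^n,x^ny^n$, so it has no base points. For general $P\in\cP_d$, the curve $\Sigma=\{P=0\}$ is therefore smooth, connected and disjoint from the corners, and it has genus $(n-1)^2$. We call $C=\Sigma/G$ the \emph{spectral curve}. The cover $\Sigma\to C$ is unramified of degree $N$, so $C$ has genus $g$. The lines $x=0$ and $y=0$ define divisors $D_x$ and $D_y$ of degree $d$ on $C$. Put
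\[
\nu=[D_x-D_y]\in\operatorname{Jac}(C),
\]
and let $\M_P\subset\M_d$ be the level set where $\det K$ is proportional to $P$. The construction below is an equivariant form of the correspondence between determinantal representations and line bundles; see Beauville \cite{Bea} and, for the surface $Q$, Bielawski and Schwachh\"ofer \cite{BS}.

\begin{theorem}\label{jacobian}
For general $P$, the cokernel of $K$ identifies $\M_P$ with a non-empty open subset of $\operatorname{Pic}^{g+d-1}(C)$. Under this identification $T$ is the translation by $\nu$.
\end{theorem}

\begin{proof}
The level set is non-empty by Theorem \ref{liouville}. Since $\Sigma$ is smooth, every $K$ in it is regular. The corresponding tuple is irreducible, for otherwise $P$ would factor. So $\M_P$ is smooth of pure dimension $g$ by Lemma \ref{subm}.

View $\cO(-1,-1)$ as the sheaf of functions vanishing on the lines $x=\infty$ and $y=\infty$. Let $G$ act on vector functions by $(\zeta s)(p)=D_\zeta s(\zeta p)$. By \eqref{equiv}, the sequence \eqref{res} is equivariant. Thus $\cF$ is an equivariant line bundle on $\Sigma$, and it descends to a line bundle $\mathcal{E}$ on $C$. From $\chi(\cF)=n$ we get $\chi(\mathcal{E})=d$, that is, $\deg\mathcal{E}=g+d-1$.

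By \eqref{res}, $H^0(\cF)=\C^n$, and $K$ is the inclusion of the kernel of the evaluation map. So an equivariant isomorphism of two cokernels lifts to an equivariant isomorphism of the two resolutions. The latter is a pair of constant matrices commuting with all $D_\zeta$, which is a gauge transformation. Hence the morphism $\M_P\to\operatorname{Pic}^{g+d-1}(C)$ is injective. Both sides are smooth of dimension $g$, so it is an open embedding by Zariski's main theorem.

Now take $K$ in normal form with $T$ defined at $K$, and put $E=x^{-1}A\Lambda^{-r}=x^{-1}\Lambda^{-r}-\bX$. This matrix commutes with the action of $G$, and its only pole is a simple one along $x=0$. By \eqref{refac}, it induces a map $\mathcal{E}^+\to\mathcal{E}(D_x)$. This map is non-zero, because $\det E$ is a non-zero function of $x$ alone. It vanishes on $D_y$, because $A\equiv-yB$ modulo the image of $K$. We get a non-zero map $\mathcal{E}^+\to\mathcal{E}(D_x-D_y)$ between line bundles of equal degree, and it must be an isomorphism.
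\end{proof}

\subsection{Density of orbits}
We call $P\in\cP_d$ \emph{very general} if its coefficients are algebraically independent over $\overline{\mathbb{Q}}$. The second half of the next proof adapts a known argument on the Jacobians of hyperplane sections; compare Ciliberto and van der Geer \cite{CG}.

\begin{theorem}\label{dense}
For very general $P$, the multiples of $\nu$ are Zariski dense in $\operatorname{Jac}(C)$.
\end{theorem}

\begin{proof}
We may assume $g>0$, that is, $n\ge2$. We first show that $\nu$ has infinite order. If $m\nu=0$ with $m\ge1$, then $\cO(m,-m)$ has a non-zero section on $\Sigma$. By semicontinuity, it then has one on the divisor of every non-zero element of $\cP_d$.

Take for this divisor the union of the $n$ distinct graphs $y=\zeta\mu_j(\zeta^{-r}x)$, where $\zeta\in G$ and $\mu_1,\dots,\mu_d$ are general M\"obius transformations. We can arrange that two of them, $y=\mu(x)$ and $y=\mu'(x)$, are such that the multiplier $\kappa$ of $\mu^{-1}\mu'$ is not a root of unity. For $d\ge2$ take $\mu_1$ and $\mu_2$. For $d=1$, the transformation $\mu^{-1}\mu'$ is a product of two non-trivial rotations in general relative position, and its trace is not constant.

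After M\"obius changes of $x$ and $y$, these two graphs become $y=x$ and $y=\kappa x$. The bundle $\cO(m,-m)$ is trivial on each of them. If a section is given by constants $c_1,c_2$ in the frame at $(0,0)$, then matching at $(0,0)$ and $(\infty,\infty)$ gives $c_1=c_2$ and $c_1=\kappa^{\pm m}c_2$. So it vanishes on both graphs. Every other graph meets them and carries a bundle of degree zero, so the section vanishes everywhere. This contradiction shows that $\nu$ has infinite order.

Next let $k$ be the field generated over $\overline{\mathbb{Q}}$ by the coefficients of $P$. We show that $\operatorname{Jac}(C)$ is simple over $k$. Let $\mathbb{T}$ be the quotient of the torus $\{x,y\ne0,\infty\}$ by $G$, and put $C^\circ=C\cap\mathbb{T}$. The monomials in $\cP_d$ include $1$, $y^N$ and one of the form $xy^b$, so they separate the points of $\mathbb{T}$. Hence the $\overline{\mathbb{Q}}$-variety
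\[
\{(P',p,q)\in\cP_d\times\mathbb{T}\times\mathbb{T}:\ p\ne q,\ P'(p)=P'(q)=0\}
\]
is a vector bundle over an open subset of a torus, and its divisor class group is trivial. The same is then true of its generic fibre over $\cP_d$, which is $C^\circ\times_kC^\circ$ minus the diagonal.

It follows that every divisor on $C\times_kC$ is linearly equivalent to a multiple of the diagonal plus fibres of the two projections. Such a divisor acts on $\operatorname{Jac}(C)$ as an integer. Every $k$-endomorphism of $\operatorname{Jac}(C)$ has a non-zero multiple induced by a divisor over $k$: take a divisor inducing it over a finite Galois extension and sum the conjugates. So all $k$-endomorphisms lie in $\mathbb{Q}$, and $\operatorname{Jac}(C)$ is simple over $k$ by Poincar\'e reducibility.

Finally, $\nu$ is defined over $k$. The identity component of the closure of $\mathbb{Z}\nu$ is thus a non-zero abelian subvariety defined over $k$, and so it is the whole Jacobian.
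\end{proof}

\begin{corollary}\label{field}
Let $f$ be a rational function on $\M_d$. If $f$ is $T$-invariant, or if $f$ commutes with all $\tr_dt_{a,b}$, then $f$ is a rational function of the coefficients of $P$.
\end{corollary}

\begin{proof}
The general level set is irreducible, so it suffices to show that $f$ is constant on a Zariski dense family of level sets. In the first case this follows from Theorems \ref{jacobian} and \ref{dense}. In the second case, note that the bracket has a kernel of dimension $\rho-g$ at a general point. The Hamiltonian vector fields of the $\rho$ independent integrals therefore span a space of dimension at least $g$. They are tangent to the level set, so they span its tangent space.
\end{proof}

\section{non-commutative integrability}\label{sec5}

\subsection{Local invariants}
At a point $p\in Q$ we use the local coordinate $u=x-x(p)$, or $u=1/x$ if $x(p)=\infty$, and we define $v$ from $y$ in the same way. Let $K_p(u,v)$ be the matrix $K$, divided by $x$ if $x(p)=\infty$ and by $y$ if $y(p)=\infty$. For $P\in\cP_d$ define $P_p(u,v)$ similarly, dividing by $x^n$ and $y^n$. The constant term $K_p(0,0)$ is invertible in a general matrix representation, so it is invertible over $\mr$.

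\begin{definition}
The \emph{local invariants} $h^p_{a,b}\in\mr^\natural$ are defined by
\[
\sum_{(a,b)\ne(0,0)}h^p_{a,b}u^av^b=\Tr\log\bigl(K_p(0,0)^{-1}K_p(u,v)\bigr).
\]
Let $\cH$ be the span of $1$ and all $h^p_{a,b}$. Let $\cH_0$ be the span of $1$ and those $h^p_{a,b}$ for which $p$ is a corner.
\end{definition}

We have $h^{(0,0)}_{a,b}=-t_{a,b}$. At a corner, $K_p(0,0)$ is invertible over $\A$, so $\cH_0\subset\A^\natural$. Writing $[u^av^b]$ for a Taylor coefficient at $p$, we have
\begin{equation}\label{logP}
\tr_dh^p_{a,b}=[u^av^b]\log P_p .
\end{equation}

\begin{lemma}\label{basis}
Choose one point $p$ in each $G$-orbit of $Q$. Then $1$ and the $h^p_{a,b}$ form a basis of $\cH$, where at a corner we keep only the indices for which $u^av^b$ is $G$-invariant.
\end{lemma}

\begin{proof}
The group $G$ acts diagonally on the local coordinates and fixes $P$. By \eqref{logP} and Proposition \ref{trace}, $h^{\zeta p}_{a,b}$ is proportional to $h^p_{a,b}$, and the discarded elements at the corners vanish.

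For large $d$, the sections of $\cO(n,n)$ realize all jets of a given order on a given finite set. By averaging, the elements of $\cP_d$ realize all invariant jets on a given finite union of orbits. At a point that is not a corner the orbit is free, so the jet there is arbitrary. As $\det:\K_d\to\cP_d$ is dominant, any finitely many of the listed functions \eqref{logP} are algebraically independent for large $d$.
\end{proof}

\subsection{Additive functions of the spectral curve}
By Corollary \ref{field}, a non-commutative invariant gives a function $F_d(P)$ for each large $d$. Traces add under direct sums, while determinants multiply. This forces $F_d$ to be logarithmic in $P$, as we now show. We first need to control its poles.

\begin{lemma}\label{descent}
Let $F$ be a rational function on $\cP_d$. If $F\circ\det$ is regular at $K\in\K_d^\circ$, then $F$ is regular at $\det K$.
\end{lemma}

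\begin{proof}
Write $F=F'/F''$ with coprime polynomials, and suppose that $F''(\det K)=0$. Then $F''\circ\det$ vanishes on an irreducible hypersurface $Y\subset\K_d^\circ$ through $K$. Since $F\circ\det$ is regular at $K$, the function $F'\circ\det$ also vanishes on $Y$. So $\det$ maps $Y$ into a subset of codimension at least two. But $\det$ is a submersion at a general point of $Y$, by Lemmas \ref{codim} and \ref{subm}. This is a contradiction.
\end{proof}

\begin{proposition}\label{additive}
For each $d\ge d_0$, let $\Omega_d\subset\cP_d\setminus\{0\}$ be a subset containing a non-empty Zariski open set, and let $F_d$ be a rational function on $\cP_d$ that is regular at each point of $\Omega_d$. Suppose that
\[
PP'\in\Omega_{d+d'}\quad\text{and}\quad F_{d+d'}(PP')=F_d(P)+F_{d'}(P')\qquad\text{for all } P\in\Omega_d,\ P'\in\Omega_{d'} .
\]
Fix $k\ge d_0$ and $P_0\in\Omega_k$. Then there are constants $c$ and $c^p_{a,b}$, independent of $d$, such that
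\begin{equation}\label{form}
F_d(P)=cd+\sum_p\sum_{(a,b)\ne(0,0)}c^p_{a,b}\,[u^av^b]\log P_p\qquad(d\ge d_0),
\end{equation}
where the sum is finite and involves only points with $P_0(p)\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a linear functional.} The fractions $S/P$ with $S\in\cP_d$ and $P\in\Omega_d$, $d\ge d_0$, form a ring of rational functions on $Q$. Put
\[
\ell(S/P)=dF_d|_P(S).
\]
For fixed $P'\in\Omega_{d'}$, the additivity relation is an identity of rational functions of $P$, both regular on $\Omega_d$. Differentiating it gives $dF_{d+d'}|_{PP'}(SP')=dF_d|_P(S)$. So $\ell$ is well defined, and it is linear because we can pass to common denominators.

Let $\mathcal{B}=\bigcup_m\cP_{mk}/P_0^m$. This is the ring of $G$-invariant regular functions on the affine surface $Q_0=\{P_0\ne0\}$. We have $\cP_{d+1}=\cP_1\cP_d$, since from each monomial of $\cP_{d+1}$ one can split off one of $1,x^N,y^N,x^Ny^N$. Hence $\mathcal{B}$ is generated by $\phi_j=S_j/P_0$, where $S_1,\dots,S_s$ is any basis of $\cP_k$.

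\emph{Step 2: the functional has finite support.} Choose the $S_j$ general. Then each set $O_j=\{\epsilon\in\C:P_0-\epsilon S_j\in\Omega_k\}$ is cofinite and contains $0$. For $\psi=S/P_0^m\in\mathcal{B}$, consider
\[
\Theta_\psi(\epsilon_1,\dots,\epsilon_s)=\ell\Bigl(\psi\prod_j(1-\epsilon_j\phi_j)^{-1}\Bigr).
\]
It is the differential of $F_{(m+s)k}$ at $P_0^m\prod(P_0-\epsilon_jS_j)$, applied to $SP_0^s$. So it is a regular function on $O_1\times\dots\times O_s$. Expand each $(1-\epsilon_j\phi_j)^{-1}$ as a finite geometric sum plus a remainder. The regularity at $0$ of all the $\Theta_\psi$ controls the remainders, and shows that $\Theta_\psi$ has the Taylor series $\sum_\alpha\ell(\psi\phi^\alpha)\epsilon^\alpha$.

A regular function on a product of cofinite sets has a denominator in separated variables. Thus $\prod_jq_j(\epsilon_j)\,\Theta_1$ is a polynomial for some polynomials $q_j$ with $q_j(0)=1$. In particular, the series $q_j(\epsilon_j)\Theta_1$ has bounded degree in $\epsilon_j$. Reading off its coefficients, we find that for large $l$
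\[
\ell\bigl(\phi_j^{\,l}\,q_j(1/\phi_j)\,\phi^\alpha\bigr)=0\qquad\text{for all } j \text{ and }\alpha .
\]
So $\ell$ vanishes on an ideal of $\mathcal{B}$ that contains a monic polynomial in each generator. This ideal has finite codimension.

Extend $\ell$ to all regular functions on $Q_0$ by averaging over $G$. The extension vanishes on the extended ideal, which again has finite codimension. Therefore it is a finite combination of Taylor coefficients at points of $Q_0$. On invariant functions we may use a single point from each orbit, and we get
\[
\ell(\psi)=\sum_p\sum_{a,b\ge0}c^p_{a,b}\,[u^av^b]\psi\qquad(\psi\in\mathcal{B}),
\]
with finitely many points $p$, lying in distinct orbits.

\emph{Step 3: integration.} Take a general $S\in\cP_{mk}$ and put $\psi=S/P_0^m$. Then $P_0^m+\epsilon S\in\Omega_{mk}$ for a cofinite set of $\epsilon$ containing $0$. Expanding as in Step 2, we get the identity of power series
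\[
\frac{d}{d\epsilon}F_{mk}(P_0^m+\epsilon S)=\ell\Bigl(\frac{\psi}{1+\epsilon\psi}\Bigr)=\sum_{j\ge0}(-\epsilon)^j\ell(\psi^{j+1}).
\]
Hence
\[
F_{mk}(P_0^m+\epsilon S)=mF_k(P_0)+\sum_p\sum_{a,b\ge0}c^p_{a,b}\,[u^av^b]\log(1+\epsilon\psi).
\]
The left side and the terms with $(a,b)\ne(0,0)$ are rational in $\epsilon$. So $\sum_pc^p_{0,0}\log(1+\epsilon\psi(p))$ is rational too. For large $m$ the values $\psi(p)$ are distinct and non-zero, which forces all $c^p_{0,0}$ to vanish.

Now put $\epsilon=1$. This gives \eqref{form} for all $d=mk$, with
\[
kc=F_k(P_0)-\sum c^p_{a,b}\,[u^av^b]\log(P_0)_p .
\]
For arbitrary $d\ge d_0$, apply this to $F_{kd}(P^k)=kF_d(P)$ with $P$ general.
\end{proof}

\subsection{Maximality of the invariants}

\begin{theorem}\label{main}
Let $T$ be the non-commutative leapfrog map with any period $N$, or more generally the map \eqref{map} with $\gcd(N,r)=1$. For $f\in\mr^\natural$ the following are equivalent:
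\begin{enumerate}
\item $f$ is $T$-invariant;
\item $\langle f,t_{a,b}\rangle=0$ for all $a,b$;
\item $f\in\cH$.
\end{enumerate}
The space $\cH$ is involutive, so it is the unique maximal abelian Lie subalgebra of $\mr^\natural$ containing the $t_{a,b}$. Moreover $\cH\cap\A^\natural=\cH_0$, and $\cH_0$ is the unique maximal abelian Lie subalgebra of $\A^\natural$ containing the $t_{a,b}$.
\end{theorem}

\begin{proof}
By \eqref{logP}, the traces of elements of $\cH$ are rational functions of the coefficients of $P$. So they are $T$-invariant and commute. By \eqref{tracebr} and Proposition \ref{trace}, the elements of $\cH$ are themselves invariant and in involution. In particular (3) implies (1) and (2).

Assume (1) or (2). By Corollary \ref{field}, for all large $d$ we have $\tr_df=F_d\circ\det$, where $F_d$ is a rational function on $\cP_d$, homogeneous of degree zero. Represent $f$ as $\alpha^\top\cL^{-1}\alpha'$, as in Appendix A. Let $\mathcal{U}_d\subset\K_d^\circ$ be the open set of those $K$ at whose normal form $\cL$ is invertible. It is non-empty for large $d$, and $\tr_df$ is regular on it.

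Put $\Omega_d=\det(\mathcal{U}_d)$. This set contains a non-empty open subset of $\cP_d$ by Lemmas \ref{codim} and \ref{subm}, and $F_d$ is regular on it by Lemma \ref{descent}. If $K\in\mathcal{U}_d$ and $K'\in\mathcal{U}_{d'}$, then their blockwise direct sum lies in $\mathcal{U}_{d+d'}$. Its determinant is $\det K\det K'$, and the traces of $f$ add. So Proposition \ref{additive} applies. By \eqref{form} and \eqref{logP}, there is $h\in\cH$ with $\tr_df=\tr_dh$ for all large $d$. Then $f=h$ by Proposition \ref{trace}, which proves (3).

Suppose in addition that $f\in\A^\natural$. Then $\tr_df$ is regular on all of $\K_d^\circ$, and we may take $\mathcal{U}_d=\K_d^\circ$ in the argument above. Let $p$ be a point that is not a corner. For $K\in\K_k^\circ$, the curve $\det K=0$ avoids the corners. It meets the open torus and each of the four lines $x=0$, $x=\infty$, $y=0$, $y=\infty$. Rescaling $x$ and $y$ preserves $\K_k^\circ$, so we can find $P_0\in\Omega_k$ with $P_0(p)=0$. This $P_0$ vanishes on the whole orbit of $p$. Proposition \ref{additive} then expresses $f$ without using any point of that orbit. By Lemma \ref{basis}, the expansion of $f$ in the basis of $\cH$ involves only corners, and so $f\in\cH_0$.

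Finally, an abelian subalgebra containing the $t_{a,b}$ consists of elements satisfying (2). This gives the two uniqueness statements.
\end{proof}

\begin{remark}
Let $r=1$. By Proposition \ref{same}, the invariants of \cite{WL} span the part of $\cH_0$ attached to the corner $(0,0)$. The other three corners give new elements. For example, at $p=(0,\infty)$ we have
\[
K_p(0,0)^{-1}K_p=1-v\Lambda^{-1}+uv\Lambda^{-1}\bX\Lambda+u\Lambda^{-1}\bY\Lambda^2,
\]
and hence $h^p_{1,1}=\sum_{i=1}^N(X_i+Y_i)$. In each matrix size the trace of this invariant is a rational function of the $\tr_dt_{a,b}$. By Lemma \ref{basis}, it is nevertheless not a linear combination of $1$ and the $t_{a,b}$.
\end{remark}

\begin{remark}
For $r\ge2$, the hypothesis $e=1$ cannot be dropped from Corollary \ref{field} or Theorem \ref{main}. By \eqref{map}, the $e$ classes
\[
Y_iY_{i+r}\cdots Y_{i+r(N/e-1)}Z^{r/e},\qquad i\in\mathbb{Z}/e,
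\]
are $T$-invariant. The shift $i\mapsto i+1$ permutes them cyclically and preserves $P$. So for $e>1$ their traces are not functions of $P$. In that case we have proved Liouville integrability only, and we do not classify the invariants.
\end{remark}

\appendix
\section*{Appendix A}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\setcounter{subsection}{0}

\subsection{Traces on the free skew field}
Denote the generators of $\mr$ by $w_1,\dots,w_m$, and put $w_0=1$. A \emph{pencil} is a matrix $\cL=\sum_{j=0}^m\cL_jw_j$ with complex $s\times s$ coefficients. We use the following standard facts.

A square matrix over $\A$ is invertible over $\mr$ if and only if it is invertible at some tuple of matrices. Every $f\in\mr$ equals $\alpha^\top\cL^{-1}\alpha'$ for an invertible pencil $\cL$ and complex vectors $\alpha,\alpha'$ \cite{CR}. An invertible pencil is invertible at some tuple of every sufficiently large size \cite{DM}. The group $\Gamma=\mathrm{SL}_s\times\mathrm{SL}_s$ acts on the space $\mathcal{V}$ of pencils, and its polynomial invariants are spanned by the functions $\delta_w(\cL)=\det(\sum\cL_j\otimes w_j)$, where $w=(w_0,\dots,w_m)$ runs over tuples of square matrices of any common size \cite{DW}.

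The first part of the next proposition is due to Klep and Vol\v{c}i\v{c} \cite{KV}, and the second is classical. We include a proof for completeness.

\begin{proposition}\label{trace}
Let $f\in\mr$, and suppose that $\tr_df=0$ for all large $d$. Then $f\in[\mr,\mr]$. If moreover $f\in\A$, then $f\in[\A,\A]$.
\end{proposition}

\begin{proof}
In $\mr^\natural$ we have $f=\Tr(\cL^{-1}E)$, where $E=\alpha'\alpha^\top\in\mathcal{V}$. Let $w$ have large size, with $w_0=1$ and $\delta_w(\cL)\ne0$. The derivative of $\delta_w$ at $\cL$ in the direction $E$ is $\delta_w(\cL)\tr f(w)=0$. By factoring out $w_0$ and by density, this derivative vanishes for all $w$ of large size. It then vanishes for all $w$, because $\delta_{w\oplus w'}=\delta_w\delta_{w'}$ and we can take $w'$ large with $\delta_{w'}(\cL)\ne0$. So $E$ annihilates the differentials at $\cL$ of all $\Gamma$-invariants.

Let $\cL^0$ be a point of the closed orbit in the closure of $\Gamma\cL$. It has the same invariants as $\cL$, so it is invertible over $\mr$. Let $\Gamma_0$ be its stabilizer, and let $H$ be a $\Gamma_0$-stable complement in $\mathcal{V}$ to the tangent space of its orbit. Luna's slice theorem \cite{Luna} gives a saturated open neighbourhood $S$ of $\cL^0$ in $\cL^0+H$ such that $S\git\Gamma_0\to\mathcal{V}\git\Gamma$ is \'etale, and $\Gamma\times_{\Gamma_0}S\to\mathcal{V}$ is its base change.

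Acting by $\Gamma$ on the pair $(\cL,E)$ does not change the class of $\Tr(\cL^{-1}E)$. We may therefore assume that
\[
\cL=\cL^0+\mathcal{N},\qquad E=E'+\xi\cL+\cL\eta,
\]
where $\mathcal{N}$ lies in the null cone of $H$, $E'\in H$, and $\xi,\eta$ are traceless complex matrices. Moreover, $E'$ annihilates the differentials at $\mathcal{N}$ of all $\Gamma_0$-invariant polynomials on $H$. The terms with $\xi$ and $\eta$ contribute zero to $\Tr(\cL^{-1}E)$.

By the Hilbert--Mumford criterion, a one-parameter subgroup of $\Gamma_0$ contracts $\mathcal{N}$ to zero. So $(\cL^0)^{-1}\mathcal{N}$ is strictly triangular in a suitable basis. Let $\gamma$ be any linear functional on $\mr^\natural$. Then $q_k(\mathcal{N}')=\gamma\bigl(\Tr((\cL^0)^{-1}\mathcal{N}')^k\bigr)$ is a $\Gamma_0$-invariant polynomial of $\mathcal{N}'\in H$. Expanding $\cL^{-1}$ as a finite geometric series gives
\[
\gamma(f)=\gamma\bigl(\Tr(\cL^{-1}E')\bigr)=\sum_{k=1}^{s}\frac{(-1)^{k-1}}{k}\,dq_k|_{\mathcal{N}}(E')=0 .
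\]
Hence $f=0$ in $\mr^\natural$.

If $f\in\A$, then by taking direct sums its trace vanishes in every representation of the free group. Finitely many distinct conjugacy classes of a free group remain distinct in some finite quotient \cite[Ch.~I, Sec.~4]{LS}. The characters of that quotient span its class functions. So the coefficients of $f$ sum to zero on each conjugacy class, which means that $f\in[\A,\A]$.
\end{proof}

\end{document}
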